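\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide, labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Dh}{\Delta_{\mathcal H}}
\newcommand{\Rk}{\mathfrak R}
\newcommand{\sk}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Optimal sub-Laplacian comparison theorems on Riemannian foliations and the sub-Riemannian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

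\begin{abstract}
We sharpen the horizontal Laplacian comparison theorems of Baudoin and of Baudoin and Yang. Under their curvature assumption we obtain a smaller bound, which is the best one that can be deduced from the curvature along the geodesic. For the canonical variation $g_\ve$ of the metric, the earlier theorems give a bound of order $\ve^{-1/2}$. We prove a bound of order $\ve^{-1/5}$ for every smooth distribution, whatever its step, and we show that the exponent $1/5$ is optimal. On Carnot groups the earlier bound tends to a positive constant at infinity. We replace it by a negative power of the distance, which is optimal in step three.
\end{abstract}

\tableofcontents

\section{Introduction}

An upper bound for the Laplacian of the distance is the usual first step from curvature to global geometry. When the tangent bundle splits as $TM=\Ho\oplus\V$, one wants such a bound for the horizontal Laplacian $\Dh$. Totally geodesic Riemannian foliations were studied in \cite{BGKT}. Baudoin \cite{Bau} then treated Riemannian foliations with minimal leaves, a class that contains all Carnot groups. He introduced a Ricci-like tensor $\Rk$ and proved that, if $\Rk\ge K$ and $\Ho$ has rank $n$, the Riemannian distance $r$ from a point satisfies
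\begin{equation}\label{old}
\Dh r\le F_{n,K}(r),\qquad
F_{n,K}(r)=\begin{cases}\sqrt{nK}\cot\big(\sqrt{K/n}\,r\big)&K>0,\\ n/r&K=0,\\ \sqrt{n|K|}\coth\big(\sqrt{|K|/n}\,r\big)&K<0.\end{cases}
\end{equation}
Baudoin and Yang \cite{BY} extended \eqref{old} to general foliations, with a dimension parameter $N$ in place of $n$.

The estimate \eqref{old} is weakest in the two situations that are closest to sub-Riemannian geometry. The first is the canonical variation
\[
g_\ve=g_\Ho\oplus\ve^{-1}g_\V,\qquad 0<\ve\le1,
\]
whose distance $r_\ve$ increases to the sub-Riemannian distance as $\ve\to0$ if $\Ho$ is bracket generating. By \cite[Section 2.4]{Bau}, the best constant $K$ is at most $-c/\ve$ for small $\ve$ unless $\Ho$ is integrable. So \eqref{old} gives at best a bound of order $\ve^{-1/2}$. The second is a non-abelian Carnot group at large scale. There $K<0$, and the right-hand side of \eqref{old} does not tend to zero.

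Bounds that survive the limit $\ve\to0$ are known on Sasakian and H-type foliations \cite{BGKT,BGRV}. For the sub-Riemannian distance itself they are also known on compact analytic structures of step two and on Lipschitz Carnot groups \cite{BR}. They fail in general, by results of Borza and Rizzi \cite{BoR} and of Rizzi and Zhang \cite{RZ}; see also \cite{MM}. Some blow-up in $\ve$ is therefore unavoidable. To our knowledge its rate had not been determined.

\subsection*{Main results}

The upper bounds in the first two items hold for an arbitrary orthogonal splitting $TM=\Ho\oplus\V$. All our examples of optimality are Riemannian foliations with minimal leaves.

\begin{itemize}
\item \textbf{The optimal comparison function.} Under the assumption of \cite{Bau} (where $N=n$) or of \cite{BY}, we prove
\[
\Dh r\le F_{N,K}(r)-\frac{|\nabla_\Ho r|^2}{r},
\]
with a further explicit gain when $K<0$ (Theorem \ref{thmA}). For $N=n$ and every $K$, the resulting function of $r$ and $|\nabla_\Ho r|\in[0,1)$ is the smallest one that follows from the curvature bound along the geodesic (Proposition \ref{sharpA}). We deduce that the Bonnet--Myers bound of \cite{Bau,BY} is never attained.

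\item \textbf{The optimal rate in the sub-Riemannian limit.} On every compact manifold, and on every Lie group with a left-invariant metric and splitting,
\[
\Dh r_\ve\le C\left(\frac1{\bar r}+\frac1{(\ve\bar r)^{1/5}}\right),\qquad \bar r=\min(r_\ve,1)
\]
(Theorem \ref{thmB}). On any complete manifold the same holds with a locally bounded $C$. Nothing is assumed about the brackets of $\Ho$. The bound is attained, up to the constant, on the Engel group and on every Carnot group having it as a quotient (Theorem \ref{sharpB}).

\item \textbf{Measure contraction.} If $M$ is compact and $\Ho$ is bracket generating, then $g_\ve$ satisfies $\mathrm{MCP}(0,C\ve^{-1/5})$. This order is optimal too.

\item \textbf{Decay on Carnot groups.} On a Carnot group of step $s\ge3$,
\[
\Dh r\le C\big(r^{-1}+r^{-\alpha_s}\big),\qquad \alpha_s=\frac1{5\cdot3^{s-3}}
\]
(Theorem \ref{thmC}). The exponent $\alpha_3=1/5$ is optimal, and no positive exponent works for all steps.
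\end{itemize}

The proof of \eqref{old} uses only infinitesimal variations of the geodesic. The exponent $1/5$ comes from finite ones. A horizontal commutator path of length about $\tau$ moves the endpoint by $\tau^3$ along a bracket of length three. Spreading the same displacement over the geodesic has a second order cost $\tau^6/(\ve r)$. The two costs balance at $\tau=(\ve r)^{1/5}$, and this controls the covector of a minimizing geodesic at the scale $\tau$.

\subsection*{Outlook}

Three questions are not settled here. We do not know the best exponent on Carnot groups of step $s\ge4$. It lies between $\alpha_s$ and $1/(2k-1)$, where $k$ is the largest odd integer not exceeding $s$. When $K\neq0$ and the curvature bound is imposed on all of $M$, we show optimality of Theorem \ref{thmA} only in the cases of Example \ref{global}. Finally, we do not know the best constant in the Bonnet--Myers theorem. Note also that the constant in Theorem \ref{thmB} depends on finitely many derivatives of the structure, and not only on a lower curvature bound.

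\medskip

\textbf{Notations:}
\begin{itemize}
\item $D$ is the Levi-Civita connection, $\mathrm{Riem}^D$ its curvature and $\mu$ the Riemannian measure.
\item $u_\Ho$ and $u_\V$ are the components of a vector $u$, and $e^{\sigma W}$ is the flow of a vector field $W$.
\item A \emph{smooth point} of $r_p=d(p,\cdot)$ is a point $x\ne p$ outside the cut locus of $p$.
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\section{The optimal horizontal Laplacian comparison}

\subsection{Framework and assumptions}

Let $(M,g)$ be a complete connected Riemannian manifold with a smooth orthogonal splitting $TM=\Ho\oplus\V$, of ranks $n\ge2$ and $m$. We write $X_1,\dots,X_n$ and $Z_1,\dots,Z_m$ for local orthonormal frames of $\Ho$ and $\V$. The horizontal Laplacian is
\[
\Dh f=\mathrm{div}(\nabla_\Ho f)=\sum_i\mathrm{Hess}^Df(X_i,X_i)+Bf,
\]
where
\[
B=\sum_i(D_{X_i}X_i)_\V-\sum_j(D_{Z_j}Z_j)_\Ho .
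\]
We use two standard facts. Almost every point is a smooth point of $r_p$, and $r_p$ is locally semiconcave on $M\setminus\{p\}$. Hence, for a second order operator with nonnegative principal symbol applied to $r_p$, an upper bound at the smooth points also holds in the sense of distributions on $M\setminus\{p\}$.

\subsection{The tensor $\Rk$ and the index form}

For $u\in TM$ and $N>n$ set
\begin{align*}
\Rk(u,u)&=\sum_i\Big(\ang{\mathrm{Riem}^D(u,X_i)X_i,u}-|(D_uX_i)_\V|^2\Big),\\
\Rk_N(u,u)&=\Rk(u,u)-\ang{D_uB,u}-\frac{\ang{B,u}^2}{N-n}.
\end{align*}
When $B\equiv0$ we also allow $N=n$, with $\Rk_n=\Rk$.

\begin{remark}
On a Riemannian foliation with minimal leaves, $B=0$ and $\Rk$ is the quadratic form of \cite[Sections 2.3 and 2.4]{Bau}. Indeed, both are obtained by removing $|(D_{\dot\gamma}X)_\Ho|^2$ from the integrand of the index form of a horizontal field $X$, changing the sign and taking the trace. In general, with $u=\nabla f$,
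\[
\tfrac12\Dh|u|^2-\ang{u,\nabla\Dh f}=\sum_i|D_{X_i}u-(D_uX_i)_\V|^2+\Rk(u,u)-\ang{D_uB,u}.
\]
Minimizing over the Hessian of $f$ at a point shows that $\Rk_N\ge K$ holds if and only if the left-hand side is always at least $\frac1N(\Dh f)^2+K|\nabla f|^2$. This is the curvature dimension inequality of \cite{BY}.
\end{remark}

Let $x$ be a smooth point of $r_p$ and let $\gamma:[0,r]\to M$ be the unit speed minimizing geodesic from $p$ to $x$. As in \cite{Bau}, choose a horizontal orthonormal frame along $\gamma$ with $(D_{\dot\gamma}X_i)_\Ho=0$. Put $h=(\ang{X_i,\dot\gamma})_{i\le n}$, so that $|h|=|\dot\gamma_\Ho|\le1$.

\begin{lemma}\label{index}
If $\Rk_N(\dot\gamma,\dot\gamma)\ge K$, then for every $\phi\in C^1([0,r])$ with $\phi(0)=0$,
\begin{equation}\label{indexineq}
\phi(r)^2\,\Dh r_p(x)\le\int_0^r\Big(N\phi'^2-K\phi^2-|(\phi h)'|^2\Big)dt .
\end{equation}
\end{lemma}

\begin{proof}
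Let $Y_i=\phi X_i$ and let $Y_i^\perp$ be its part orthogonal to $\dot\gamma$. The index form satisfies $I(Y_i^\perp)=I(Y_i)-\int((\phi h_i)')^2$. By the index lemma,
\begin{equation}\label{indexid}
\phi(r)^2\sum_i\mathrm{Hess}^Dr_p(X_i,X_i)\le\sum_iI(Y_i^\perp)=\int_0^r\Big(n\phi'^2-\Rk(\dot\gamma,\dot\gamma)\phi^2-|(\phi h)'|^2\Big)dt .
\end{equation}
The drift is treated as in weighted Riemannian geometry \cite{Qian}:
\[
\phi(r)^2Br_p(x)=\int_0^r\big(\phi^2\ang{B,\dot\gamma}\big)'dt\le\int_0^r\Big((N-n)\phi'^2+\phi^2\frac{\ang{B,\dot\gamma}^2}{N-n}+\phi^2\ang{D_{\dot\gamma}B,\dot\gamma}\Big)dt .
\]
Adding the two inequalities gives \eqref{indexineq}.
\end{proof}

\subsection{Sub-Laplacian comparisons}

Since $|h|\le1$, the last term of \eqref{indexineq} leads to an obstacle problem, which can be solved explicitly. Let $\sk_N$ solve $N\sk''+K\sk=0$ with $\sk(0)=0$ and $\sk'(0)=1$, so that $F_{N,K}=N\sk_N'/\sk_N$. Let $b\in[0,1]$ and $r>0$, with $r<\pi\sqrt{N/K}$ if $K>0$. We define two $C^1$ functions $\phi,\beta$ on $[0,r]$.

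\begin{enumerate}
\item Suppose $b\,\sk_N(r)\le r$, which is always the case if $K\ge0$. Set $\phi=\sk_N$ and $\beta(t)=b\,\sk_N(r)\,t/r$.
\item Suppose $b\,\sk_N(r)>r$, so that $K<0$. Set $\phi=\beta=\sk_{N-1}$ on $[0,t_0]$, and continue these functions to $[t_0,r]$ by the equations $N\phi''+K\phi=0$ and $\beta''=0$. As $t_0$ goes from $0$ to $r$, the ratio $\beta(r)/\phi(r)$ moves continuously from $r/\sk_N(r)$ to $1$. Take the least $t_0$ for which it equals $b$.
\end{enumerate}
In both cases $\phi(0)=\beta(0)=0$, $\beta(r)=b\,\phi(r)$, and almost everywhere
\begin{equation}\label{obstacle}
0\le\beta\le\phi,\qquad\beta''\ge0,\qquad(\phi-\beta)\beta''=0,\qquad N\phi''+K\phi=\beta''.
\end{equation}
Define
\[
\Phi_{N,K}(r,b)=\frac{N\phi(r)\phi'(r)-\beta(r)\beta'(r)}{\phi(r)^2}.
\]
In case (i) this equals $F_{N,K}(r)-b^2/r$. For $K\le0$ and $b=1$ it equals $F_{N-1,K}(r)$, the sharp Riemannian bound in dimension $N$.

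\begin{theorem}\label{thmA}
Let $x$ be a smooth point of $r_p$, and put $r=r_p(x)$ and $b=|\nabla_\Ho r_p|(x)$. Assume that $\Rk_N(\dot\gamma,\dot\gamma)\ge K$ along the minimizing geodesic from $p$ to $x$. Then $r<\pi\sqrt{N/K}$ if $K>0$, and
\[
\Dh r_p(x)\le\Phi_{N,K}(r,b),\qquad\quad\Dh r_p(x)\le F_{N,K}(r)-\frac{b^2}r .
\]
On a totally geodesic Riemannian foliation one has moreover $\Dh r_p(x)\le F_{n-b^2,K}(r)$.
\end{theorem}

\begin{proof}
Suppose first that $r<\pi\sqrt{N/K}$ if $K>0$. By Cauchy--Schwarz, $\int|(\phi h)'|^2\ge b^2\phi(r)^2/r$. So \eqref{indexineq} with $\phi=\sk_N$ gives the second inequality. If $K>0$, its right-hand side tends to $-\infty$ at $\pi\sqrt{N/K}$. Since $r_p$ is smooth at every point $\gamma(t)$, $t>0$, the geodesic cannot reach this length.

Now take $\phi,\beta$ as in \eqref{obstacle} and put $\tilde\beta=\phi|h|$. This Lipschitz function lies below $\phi$ and has the same boundary values as $\beta$. Where $\beta''\ne0$ we have $\tilde\beta\le\phi=\beta$. Therefore
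\[
\int_0^r|(\phi h)'|^2\ge\int_0^r\tilde\beta'^2\ge\int_0^r\beta'^2-2\int_0^r\beta''(\tilde\beta-\beta)\ge\int_0^r\beta'^2 .
\]
An integration by parts and \eqref{obstacle} give $\int_0^r(N\phi'^2-K\phi^2-\beta'^2)=\phi(r)^2\Phi_{N,K}(r,b)$. This proves the first inequality.

On a totally geodesic Riemannian foliation, $B=0$ and $|\dot\gamma_\Ho|$ is constant along geodesics. Hence $|(\phi h)'|\ge b|\phi'|$, and we take $N=n$ and $\phi=\sk_{n-b^2}$.
\end{proof}

\begin{proposition}\label{sharpA}
Let $n\ge2$, $K\in\R$, $b\in[0,1)$ and $r>0$, with $r<\pi\sqrt{n/K}$ if $K>0$. For every $\delta>0$ there are a complete Riemannian foliation with minimal leaves and horizontal rank $n$, a point $p$, and a smooth point $x$ of $r_p$, such that $\Rk(\dot\gamma,\dot\gamma)=K$ along the geodesic from $p$ to $x$ and
\[
r_p(x)=r,\qquad|\nabla_\Ho r_p|(x)=b,\qquad\Dh r_p(x)\ge\Phi_{n,K}(r,b)-\delta .
\]
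\end{proposition}

\begin{proof}
The function $q=\beta/\phi$ is $C^1$ on $[0,r]$, with $q'(0)=0$ and $q(r)=b$. By \eqref{obstacle},
\begin{equation}\label{EL}
n\phi''+K\phi=q\,(q\phi)''.
\end{equation}
With $P=n\phi'-q(q\phi)'$ this reads $P'=-K\phi-q'(q\phi)'$. It is a linear system for $(\phi,P)$ whose coefficients are continuous functions of $(q,q')$. Replace $q$ by a $C^1$-close smooth function which is constant near $0$ and has $|q|<1$ and $q(r)=b$. Solve \eqref{EL} again with $\phi(0)=0$ and $\phi'(0)=1$. Then $\phi>0$ on $(0,r]$ and $P(r)/\phi(r)\ge\Phi_{n,K}(r,b)-\delta$. Extend $q$ and $\phi$ to a slightly larger interval and put $\nu=\sqrt{1-q^2}$.

On $\R^n\times\R^2$ consider
\begin{equation}\label{model}
g=|d\xi|^2+w^2dz^2+w^{-2}dy^2,\qquad w=w(\xi,z)>0 .
\end{equation}
The planes $\xi=\mathrm{const}$ form a Riemannian foliation. They are minimal because their area form $dz\,dy$ does not depend on $\xi$. Let $\gamma(t)=(\xi(t),t,0)$ with $\xi'=qe_1$. Along $\gamma$ prescribe $w=\nu$, $w\nabla_\xi w=q'e_1$, and a diagonal $\xi$-Hessian with
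\[
\frac{\partial_1^2w}{w}=\frac{(\nu\phi)''}{\nu\phi},\qquad\nu^2\,\frac{\partial_i^2w}{w}=\frac{\phi''}{\phi}\quad(i\ge2).
\]
The right-hand sides are constant near $t=0$, hence smooth. The first two conditions make $\gamma$ a unit speed geodesic. The normal vectors $\tilde e_1=\nu e_1-qw^{-1}\partial_z,e_2,\dots,e_n$ are parallel along it. They are eigenvectors of the Jacobi operator, with eigenvalues $-\partial_1^2w/w$ and $-\nu^2\partial_i^2w/w$. Thus $Y_1^\perp=\nu\phi\,\tilde e_1$ and $Y_i^\perp=\phi e_i$, $i\ge2$, are Jacobi fields. In particular $\gamma$ has no conjugate point in the totally geodesic hypersurface $y=0$.

We next make $\gamma$ minimizing. Since it is embedded and has no conjugate point, there is a function $f(\xi,z)$ near $\gamma([0,r])$ with $|\nabla f|=1$ and $\nabla f=\dot\gamma$ on $\gamma$. Near $\gamma$ we have $|\nabla_\xi f|\le\theta$ for some $\theta<1$. Let $\psi:\R^n\to\R^n$ be smooth, $1$-Lipschitz, equal to the identity near $0$, and have small image. Let $\chi:\R\to\R$ be smooth, Lipschitz, equal to the identity near $[0,r]$, and have image close to $[0,r]$. Then
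\[
\tilde f(\xi,z)=f\big(\xi(\chi(z))+\psi(\xi-\xi(\chi(z))),\,\chi(z)\big)
\]
is globally defined and agrees with $f$ near $\gamma$. It has $|\nabla_\xi\tilde f|\le\theta$ and bounded $\partial_z\tilde f$. Outside a small neighborhood of $\gamma$, increase $w$ to a large constant so that $|\nabla\tilde f|\le1$ everywhere. Now $g$ is complete and $\gamma$ minimizes slightly beyond time $r$. So $x=\gamma(r)$ is a smooth point for $p=\gamma(0)$.

Since the $Y_i^\perp$ are Jacobi fields, \eqref{indexid} is an equality on each $[0,t]$, and both sides equal $\frac12\big((n-q^2)\phi^2\big)'=\phi P$. Hence $\Dh r_p(x)=P(r)/\phi(r)$. Differentiating the equality in $t$ and using \eqref{EL} gives $\Rk(\dot\gamma,\dot\gamma)=K$.
\end{proof}

\begin{example}\label{global}
In the following cases the curvature bound holds on all of $M$.
\begin{enumerate}
\item Scale the fibers of the Hopf fibration of the unit sphere $\mathbf S^{n+1}$, $n$ even, by $\kappa$ with $\kappa^2\le\frac{n+2}{n+4}$. Then $\Rk$ has eigenvalues $n+2-4\kappa^2$ on $\Ho$ and $K=n\kappa^2$ on $\V$. At smooth points on the fiber of $p$, $\Dh r_p=n\kappa\cot(\kappa r_p)=\Phi_{n,K}(r_p,0)$.
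\item The product of such an $\mathbf S^3$ with $\R^{n-2}$ is bracket generating and has $\Rk\ge0$. As $x\to p$, $r_p\Dh r_p-(n-b^2)\to0$, and every $b\in[0,1]$ occurs. By scaling, $\Phi_{n,0}=(n-b^2)/r$ is optimal for all $r$ and $b$.
\item Take $w^2=1+|\xi|^2$ in \eqref{model}. The eigenvalues of $\Rk$ are $0$, $-\Delta(w^2)/(2w^2)$ and $-w^2\Delta(w^{-2})/2$, so $\Rk\ge-n$. The $z$-axis is minimizing, and on it $\Dh r_0=n\coth r_0=\Phi_{n,-n}(r_0,0)$. For $K<0$ and $b=1$, equality holds on the product of a hyperbolic space with a line.
\end{enumerate}
\end{example}

\subsection{A strict Bonnet--Myers type theorem}

\begin{corollary}
If $\Rk_N\ge K>0$ on $M$, then $M$ is compact and $\mathrm{diam}(M)<\pi\sqrt{N/K}$.
\end{corollary}

\begin{proof}
Scale so that $K=N$. Smooth points are dense, so $\mathrm{diam}(M)\le\pi$ and $M$ is compact. By Theorem \ref{thmA}, almost everywhere
\[
\Dh\cos r_p\ge-N\cos r_p+|\nabla_\Ho r_p|^2\Big(\frac{\sin r_p}{r_p}-\cos r_p\Big).
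\]
The function $\cos r_p$ is semiconvex on $M$, so this holds in the sense of distributions. The last term is nonnegative and has positive integral. Hence $\int\cos r_p\,d\mu>0$ for every $p$. If $d(p,q)=\pi$, then $r_p+r_q\ge\pi$ and so $\cos r_p+\cos r_q\le0$, a contradiction.
\end{proof}

\section{Comparison in the sub-Riemannian limit}

\subsection{The estimate for the canonical variation}

Let $0<\ve\le1$ and let $r_\ve$ be the $g_\ve$-distance from $p$. The operator $\Dh$ does not depend on $\ve$. The Laplace--Beltrami operator of $g_\ve$ is $\Delta_\ve=\Dh+\ve\,\mathrm{div}\nabla_\V$.

Call $x$ a \emph{$\Lambda$-regular} point if there is a chart centered at $x$, onto the unit ball of $\R^{n+m}$, which carries a $g$-orthonormal frame $X_i,Z_j$ whose matrix and inverse matrix have $C^{10}$ norm at most $\Lambda$. One $\Lambda$ serves for all points of a compact set. One $\Lambda$ also serves for all points of a Lie group with left-invariant metric and splitting.

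\begin{theorem}\label{thmB}
There is $C=C(n+m,\Lambda)$ such that, for all $\ve\in(0,1]$, all $p\in M$ and every $\Lambda$-regular smooth point $x$ of $r_\ve$,
\[
\max\big(\Dh r_\ve(x),\Delta_\ve r_\ve(x)\big)\le C\left(\frac1{\bar r}+\frac1{(\ve\bar r)^{1/5}}\right),\qquad\bar r=\min(r_\ve(x),1).
\]
\end{theorem}

We first fix notation for the proof. Write $r=r_\ve$, and parametrize the minimizing geodesic by $g_\ve$-arclength as $\gamma:[-r(x),0]\to M$, with $\gamma(0)=x$. Set
\[
\rho=c_0\bar r,\qquad\tau=\min\big(\rho,(\ve\rho)^{1/5}\big).
\]
Here $c_0=c_0(n+m,\Lambda)\le1/4$ is so small that $\gamma([-2\rho,0])$, and the flows used below, stay in the chart. We have
\begin{equation}\label{tau}
\tau^5\le\ve\rho,\qquad\ve^{-1/2}\le\tau^{-5/2},
\end{equation}
and the goal is the bound $C/\tau$.

Extend $\dot\gamma(t)$ to a vector field with constant coefficients in the frame:
\[
U_t=U_t^\Ho+U_t^\V=\sum_iu_i(t)X_i+\sum_jv_j(t)Z_j .
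\]
Then $|U_t|_\ve\equiv1$, $|u_i|\le1$ and $|v_j|\le\sqrt\ve$. For a vector field $A$ put
\[
\lambda_t(A)=\ang{U_t,A}_\ve(\gamma(t))=(Ar)(\gamma(t)).
\]
Since $|U_t|_\ve$ is constant, the geodesic equation reads
\begin{equation}\label{geo}
\frac d{dt}\lambda_t(A)=\lambda_t([U_t,A]).
\end{equation}

A vector field is said to be $O(a)$ if it is a linear combination of brackets of length at most $7$ of the frame, with coefficients that are constant in space and bounded by $Ca$. For instance $U^\V=O(\sqrt\ve)$. If $A=O(a)$, then
\begin{equation}\label{crude}
|A|_\ve+\|\ang{U_t,A}_\ve\|_{C^1}\le Ca\,\ve^{-1/2}.
\end{equation}

\subsection{A second variation formula}

Let $W_t$, $t\in[t_1,t_2]\subset[-2\rho,0]$, be a family of vector fields, continuous and piecewise smooth in $t$. Put
\[
S_t=\partial_tW_t+[U_t,W_t],\qquad\gamma_\sigma(t)=e^{\sigma W_t}(\gamma(t)).
\]
By the variation of constants formula and $\frac d{d\theta}(e^{\theta W})_*U=(e^{\theta W})_*[U,W]$,
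\begin{equation}\label{velocity}
\dot\gamma_\sigma(t)=\Big(U_t+\int_0^\sigma(e^{\theta W_t})_*S_t\,d\theta\Big)(\gamma_\sigma(t)).
\end{equation}
By the triangle inequality,
\begin{equation}\label{energy}
r(\gamma_\sigma(t_2))-r(\gamma_\sigma(t_1))\le\frac12\int_{t_1}^{t_2}\big(1+|\dot\gamma_\sigma|_\ve^2\big)dt,
\end{equation}
with equality at $\sigma=0$.

\begin{lemma}\label{second}
We have
\[
W_{t_2}^2r(\gamma(t_2))\le W_{t_1}^2r(\gamma(t_1))+\int_{t_1}^{t_2}\Big(|S|_\ve^2+\ang{U,[S,W]}_\ve+2W\ang{U,S}_\ve\Big)(\gamma(t))\,dt .
\]
\end{lemma}

\begin{proof}
The vector field in \eqref{velocity} is $U+\sigma S+\frac{\sigma^2}2[S,W]$ up to order $\sigma^3$. To the same order its squared norm is $1+2\sigma\ang{U,S}_\ve+\sigma^2(|S|_\ve^2+\ang{U,[S,W]}_\ve)$. Evaluating at $\gamma_\sigma(t)$ instead of $\gamma(t)$ adds $2\sigma^2W\ang{U,S}_\ve$. Now compare the second derivatives of the two sides of \eqref{energy} at $\sigma=0$.
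\end{proof}

\subsection{The covector of a minimizing geodesic}

The next lemma is where we use that $\gamma$ is minimizing, and not only free of conjugate points.

\begin{lemma}\label{three}
For $t\in[-\tau,0]$ and all $i,j,k$, we have $|\lambda_t([X_i,[X_j,X_k]])|\le C\tau^{-2}$.
\end{lemma}

\begin{proof}
Let $A=[X_i,[X_j,X_k]]$, $t_2\in[-\tau,0]$, $t_1=t_2-\rho$ and $y=\gamma(t_2)$. Take $W_t=\rho^{-1}(t-t_1)A$, so that $S=O(1/\rho)$. By \eqref{velocity}, for $0\le\sigma\le\tau^3$,
\[
\tfrac12\big(1+|\dot\gamma_\sigma|_\ve^2\big)\le1+\sigma\lambda_t(S_t)+C\sigma^2\big(\ve^{-1/2}\rho^{-1}+\ve^{-1}\rho^{-2}\big).
\]
By \eqref{geo}, $\lambda_t(S_t)=\frac d{dt}\lambda_t(W_t)$. So \eqref{energy} with $\sigma=\tau^3$ and \eqref{tau} give
\begin{equation}\label{up}
r(e^{\tau^3A}y)-r(y)\le\tau^3\lambda_{t_2}(A)+\frac{C\tau^6}{\ve\rho}\le\tau^3\lambda_{t_2}(A)+C\tau .
\end{equation}
The iterated commutator of the time $\tau$ flows of $X_i,X_j,X_k$ is a horizontal path from $y$ of length $10\tau$. By the Campbell--Hausdorff formula (see \cite{NSW}), it ends at $g$-distance at most $C\tau^4$ from $e^{\tau^3A}y$. Thus the $g_\ve$-distance from $y$ to $e^{\tau^3A}y$ is at most $10\tau+C\tau^4\ve^{-1/2}\le C\tau$. The left-hand side of \eqref{up} is therefore at least $-C\tau$, and $\lambda_{t_2}(A)\ge-C\tau^{-2}$. Exchanging $j$ and $k$ changes the sign of $A$.
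\end{proof}

The term of order $1/\ve$ in $\Rk$ is the price of keeping the test fields horizontal. We avoid it by letting them acquire a vertical part.

\begin{lemma}\label{lift}
Let $Y_t=\sum_iy_i(t)X_i$ be smooth on $[-\tau,0]$, with $Y_{-\tau}=0$ and, for all $i,j$,
\[
|y_i|+\tau|\dot y_i|\le a,\qquad\Big|\int_{-\tau}^0y_iu_j\,dt\Big|\le a\tau^2 .
\]
Then, with $C$ depending also on $a$,
\begin{equation}\label{liftineq}
Y_0^2r(x)\le\int_{-\tau}^0\lambda_t([\dot Y_t,Y_t])\,dt+\frac C\tau .
\end{equation}
\end{lemma}

\begin{proof}
On $[-\tau,0]$ set $W=Y+W^{(2)}+W^{(3)}$, where
\[
W^{(2)}_t=\int_t^0[U^\Ho_\theta,Y_\theta]\,d\theta=O(\tau),\qquad W^{(3)}_t=\int_t^0[U^\Ho_\theta,W^{(2)}_\theta]\,d\theta=O(\tau^2).
\]
Then $W_0=Y_0$. The assumption on $\int y_iu_j$ gives $W_{-\tau}=O(\tau^2)$. On $[-\tau-\rho,-\tau]$ let $W_t$ go linearly from $0$ to $W_{-\tau}$. We apply Lemma \ref{second} on $[-\tau-\rho,0]$.

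On $[-\tau-\rho,-\tau]$ we have $S=O(\tau^2/\rho)$. By \eqref{crude} and \eqref{tau}, this interval contributes at most $C\tau^4/(\ve\rho)\le C/\tau$.

On $[-\tau,0]$ we have $S=\dot Y+E$ with
\[
E=[U^\Ho,W^{(3)}]+[U^\V,W]=O(\tau^2+\sqrt\ve).
\]
Hence $|E|_\ve\le C\tau^{-1/2}$ and $|S|_\ve^2\le C\tau^{-2}$. The function $\ang{U,\dot Y}_\ve$ is constant in space, so $|W\ang{U,S}_\ve|=|W\ang{U,E}_\ve|\le C\tau^{-1/2}$. Finally,
\[
[S,W]=[\dot Y,Y]+[\dot Y,W^{(2)}]+O(\tau+\sqrt\ve).
\]
The second term is a combination of horizontal brackets of length three with bounded coefficients. On it $|\lambda_t|\le C\tau^{-2}$, by Lemma \ref{three}. On the last term $|\lambda_t|\le C\tau^{-3/2}$, by \eqref{crude}. Integration gives \eqref{liftineq}.
\end{proof}

The following lemma is a quantitative form of the Goh condition. As in the classical argument (see \cite{AL}), it is proved with oscillating variations.

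\begin{lemma}\label{two}
For $t\in[-\tau,0]$ and all $i,j$, we have $|\lambda_t([X_i,X_j])|\le C\tau^{-1}$.
\end{lemma}

\begin{proof}
Let $i\neq j$ and $f(t)=\lambda_t([X_i,X_j])$. By \eqref{geo}, Lemma \ref{three} and \eqref{crude}, $|f'|\le C\tau^{-2}$. So $|f(t)-f(0)|\le C/\tau$. Choose complex numbers $c_k$ with $\sum|c_k|^2=1$ such that
\[
\zeta(t)=\sum_{k=1}^{n+2}c_ke^{2\pi\sqrt{-1}\,kt/\tau}
\]
satisfies the $n+1$ linear conditions $\zeta(0)=0$ and $\int_{-\tau}^0\zeta u_l\,dt=0$, $l\le n$. Lemma \ref{lift} applies to $Y=(\mathrm{Re}\,\zeta)X_i+(\mathrm{Im}\,\zeta)X_j$. We have $Y_0=0$ and $[\dot Y,Y]=-\mathrm{Im}(\bar\zeta\dot\zeta)[X_i,X_j]$. Therefore
\[
0\le-\int_{-\tau}^0f\,\mathrm{Im}(\bar\zeta\dot\zeta)\,dt+\frac C\tau\le-2\pi f(0)\sum_kk|c_k|^2+\frac C\tau .
\]
Thus $f(0)\le C/\tau$. Exchanging $i$ and $j$ gives the lower bound.
\end{proof}

\subsection{Test functions with small moments}

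It remains to find a field to which Lemma \ref{lift} applies and which has a prescribed value $Y_0$. For this we use that $u$ nearly solves a polynomial differential equation. The use of ascending chains of ideals along such trajectories is classical; see \cite{NY}. Analyticity plays a related role in \cite{BR}.

\begin{lemma}\label{moment}
Let $\mathcal P$ be a polynomial vector field on $\R^d$ and let $a>0$. There is $C=C(\mathcal P,a)$ with the following property. If $\eta\ge0$ and $h\in C^1([-1,0],\R^d)$ satisfies $|h|\le a$ and $|h'-\mathcal P(h)|\le\eta$, then there is a smooth real function $\varphi$ with
\[
\varphi(-1)=0,\qquad\varphi(0)=1,\qquad|\varphi'|\le C,\qquad\Big|\int_{-1}^0\varphi h\,d\theta\Big|\le C\eta .
\]
\end{lemma}

\begin{proof}
By Gronwall's lemma there is $\eta_0>0$ such that, if $\eta\le\eta_0$, the trajectory of $\mathcal P$ through $h(0)$ stays within $C\eta\le1$ of $h$ on $[-1,0]$. If $\eta>\eta_0$ we can take $\varphi=1+\theta$. So it suffices to treat $\eta=0$, with $a+1$ in place of $a$.

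Define polynomials on $\R^d\times\R^d$ by $P_0(e,h)=\ang{e,h}$ and $P_{k+1}=\ang{\nabla_hP_k,\mathcal P(h)}$. By Hilbert's basis theorem, $P_\nu=\sum_{k<\nu}Q_kP_k$ for some $\nu\ge2$ and some polynomials $Q_k$. Let $\mathcal E$ be the space of the functions $f=\ang{e,h(\cdot)}$, $e\in\R^d$. We have $f^{(k)}=P_k(e,h)$. Normalizing $|e|=1$, we get
\[
\|f^{(\nu)}\|_\infty\le C\|f\|_{C^{\nu-1}},\qquad f\in\mathcal E .
\]
By the Arzel\`a--Ascoli theorem, the set of all $C^\nu$ functions that satisfy this inequality and have $\|f\|_{C^{\nu-1}}=1$ is relatively compact in $C^{\nu-1}$. Its closure does not contain $0$. Hence, with $\omega=-\theta(1+\theta)$,
\[
\|f\|_{C^1}^2\le C\int_{-1}^0\omega f^2\,d\theta,\qquad f\in\mathcal E,
\]
where $C$ does not depend on $h$. Let $f_0\in\mathcal E$ be defined by $\int\omega f_0f=\int(1+\theta)f$ for all $f\in\mathcal E$. The choice $f=f_0$ gives $\|f_0\|_{C^1}\le C$. The function $\varphi=1+\theta-\omega f_0$ has the required properties.
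\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For a word $I$ in the letters $1,\dots,n$, define $X_I$ by the rule $X_{jI}=[X_j,X_I]$. Put
\[
h_I(\theta)=\tau^{|I|-1}\lambda_{\tau\theta}(X_I),\qquad\theta\in[-1,0],
\]
so that $h_j(\theta)=u_j(\tau\theta)$. By Lemmas \ref{three} and \ref{two}, $|h_I|\le C$ for $|I|\le3$. By \eqref{crude} and \eqref{tau}, $|h_I|\le C\tau^{1/2}$ for $|I|=4$ and $|h_I|\le C\tau^{3/2}$ for $|I|=5$. Since $|\lambda_t([U^\V,X_I])|\le C$, equation \eqref{geo} gives
\[
\Big|h_I'-\sum_jh_jh_{jI}\Big|\le C\tau\quad(|I|\le3),\qquad|h_I'|\le C\tau\quad(|I|=4).
\]
Thus Lemma \ref{moment} applies to $(h_I)_{|I|\le4}$, with $\eta=C\tau$ and a vector field $\mathcal P$ that depends only on $n$.

Let $\varphi$ be the resulting function and take $Y_t=\varphi(t/\tau)X_i$. The assumptions of Lemma \ref{lift} hold, and $[\dot Y,Y]=0$. Hence $X_i^2r(x)\le C/\tau$. Since $|X_ir|\le1$,
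\[
\Dh r(x)=\sum_i\big(X_i^2r+(\mathrm{div}X_i)X_ir\big)(x)\le C/\tau .
\]
Lemma \ref{second} with $W_t=(1+t/\rho)Z_j$ on $[-\rho,0]$ gives $Z_j^2r(x)\le C/(\ve\rho)$. Also $|Z_jr|\le\ve^{-1/2}$. Therefore $(\Delta_\ve-\Dh)r(x)\le C/\rho\le C/\tau$.
\end{proof}

\subsection{Measure contraction}

A complete Riemannian manifold satisfies $\mathrm{MCP}(0,N)$ \cite{Ohta} if $\mu(A_t)\ge t^N\mu(A)$ for every point $p$, every Borel set $A$ and $t\in[0,1]$. Here $A_t$ is the set of the points at the fraction $t$ of a minimizing geodesic from $p$ to a point of $A$. In polar coordinates one sees that this is equivalent to $r_p\Delta r_p\le N-1$ at all smooth points.

\begin{corollary}\label{mcp}
If $M$ is compact and $\Ho$ is bracket generating, there is $C$ such that $(M,g_\ve)$ satisfies $\mathrm{MCP}(0,C\ve^{-1/5})$ for every $\ve\in(0,1]$.
\end{corollary}

\begin{proof}
The function $r_\ve$ is bounded by the sub-Riemannian diameter. So Theorem \ref{thmB} gives $r_\ve\Delta_\ve r_\ve\le C\ve^{-1/5}$.
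\end{proof}

\section{Applications to Carnot groups and optimality of the exponent}

Let $G$ be a Carnot group with Lie algebra $V_1\oplus\dots\oplus V_s$. As in \cite{Bau}, we give it a left-invariant metric for which the layers are orthogonal, and we take $\Ho=V_1$. The operators $\Dh$ and $\Delta_\ve$ are then sums of squares of orthonormal left-invariant fields. Distances are measured from the identity, and $w^k$ denotes the component of $w$ in $V_k$. Constants depend on $G$ and its metric.

\subsection{Decay at infinity}

In this subsection $\ve=1$, and we write $r=r_1$ and $\Delta=\Delta_1$.

\begin{theorem}\label{thmC}
Let $s\ge3$ and $\alpha_s=1/(5\cdot3^{s-3})$. At every smooth point of $r$,
\[
\max(\Dh r,\Delta r)\le C\big(r^{-1}+r^{-\alpha_s}\big).
\]
\end{theorem}

Let $x$ be a smooth point, $R=r(x)$, and let $\gamma:[-R,0]\to G$ be the minimizing geodesic to $x$. Let $U_t$ be the left-invariant extension of $\dot\gamma(t)$. For left-invariant $W_t$, Lemma \ref{second} holds on any interval $[t_1,0]$ with $t_1>-R$, and its last term vanishes:
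\begin{equation}\label{secondG}
W_0^2r(x)\le W_{t_1}^2r(\gamma(t_1))+\int_{t_1}^0\big(|S|^2+\ang{U,[S,W]}\big)dt,\qquad S=\dot W+[U,W].
\end{equation}
To avoid confusion with components, we write $\mathcal Q_x(w)=w(wr)(x)$ for the second derivative. Put
\[
L_k=R^{3^{k-s}},\qquad\|w\|^2=\sum_{k\ge2}\frac{|w^k|^2}{L_k}.
\]
Thus $L_s=R$ and $L_{k+1}=L_k^3$. These quantities change by bounded factors when $R$ is halved.

\begin{lemma}\label{vertical}
For $R$ large enough:
\begin{enumerate}
\item $\mathcal Q_x(w)\le C\|w\|^2$ for every $w\in V_2\oplus\dots\oplus V_s$;
\item $|Zr(x)|\le CL_j^{-2/5}$ for every unit vector $Z\in V_j$, $j\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By downward induction on $j$, we prove (i) for $w\in V_j\oplus\dots\oplus V_s$ and, if $j\ge3$, (ii) for $V_j$. The lower bound on $R$ may increase at each step.

Let $L=L_j/2\le R/2$ and $S=w^j/L$. Solve $\dot W+[U,W]=S$ on $[-L,0]$ with $W_0=w$. The components of $W$ below $V_j$ vanish, and $W^j_t=(1+t/L)w^j$. For $k>j$,
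\[
\sup|W^k|\le|w^k|+CL\sum_{j\le i<k}\sup|W^i| .
\]
Since $L_jL_{k-1}^{1/2}\le L_k^{1/2}$, it follows that $\sup|W^k|\le C\|w\|L_k^{1/2}$ for all $k\ge j$. As $W^j_{-L}=0$, the induction hypothesis gives $\mathcal Q_{\gamma(-L)}(W_{-L})\le C\|w\|^2$. (For $j=s$, $W_{-L}=0$.) Next, $\int|S|^2=|w^j|^2/L\le2\|w\|^2$. Finally $U_t=\nabla r(\gamma(t))$, so (ii) for the layers above $V_j$ gives
\[
|\ang{U,[S,W]}|\le C|S|\,\|w\|\sum_{j\le k\le s-j}L_{j+k}^{-2/5}L_k^{1/2}\le C|S|\,\|w\|\,L_j^{-1/2},
\]
because $L_{j+k}\ge L_k^9$. The integral of this term is at most $C\|w\|^2$. Now \eqref{secondG} proves (i).

Let $j\ge3$ and let $Z\in V_j$ be a unit vector. By what was just proved, $Z(Zr)\le C/L_j$ on $\{r>R/2\}$ in the sense of distributions. Since $r$ is continuous, this holds along each integral curve of $Z$ in that set. By homogeneity of the sub-Riemannian distance, $d(x,x\exp(\sigma Z))\le C|\sigma|^{1/j}$. For $|\sigma|\le L_j^{3/5}$ this is at most $CL_j^{1/5}<R/2$. Hence
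\[
-CL_j^{1/5}\le r(x\exp(\sigma Z))-r(x)\le\sigma Zr(x)+C\sigma^2/L_j .
\]
The choices $\sigma=\pm L_j^{3/5}$ prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmB} we may assume that $R$ is large. Put $\tau=L_3^{1/5}=R^{\alpha_s}$. For $k\ge3$ we have $L_k=\tau^{5\cdot3^{k-3}}$. So, by Lemma \ref{vertical},
\begin{equation}\label{layers}
L_k\ge\tau^{2k-1},\qquad|U_t^k|\le C\tau^{1-k}\qquad(k\ge3,\ t\in[-\tau,0]).
\end{equation}

We claim that \eqref{liftineq} holds for every $Y$ as in Lemma \ref{lift} whose moments $\int y_iu_j\,dt$ all vanish. Solve $\dot W+[U,W]=\dot Y$ on $[-\tau,0]$ with $W_0=Y_0$. The first component of $W$ is $Y$, and $|W^k|\le C\tau^{k-1}$. The second component of $W_{-\tau}$ is $\int[U^\Ho,Y]\,dt=0$. By \eqref{layers},
\[
\|W_{-\tau}\|^2\le\frac C\tau,\qquad|\ang{U,[\dot Y,W-Y]}|\le C\sum_{k=2}^{s-1}\tau^{-k}\,\tau^{-1}\,\tau^{k-1}\le\frac C{\tau^2}.
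\]
The claim follows from \eqref{secondG} and Lemma \ref{vertical}(i).

By \eqref{geo} and \eqref{layers}, the derivative of $\lambda_t([X_i,X_j])$ is bounded by $C\tau^{-2}$. The proof of Lemma \ref{two} uses only this bound and fields with vanishing moments. So the bound on $U^k$ in \eqref{layers} also holds for $k=2$.

The functions $h^k(\theta)=\tau^{k-1}U^k_{\tau\theta}$, $1\le k\le s$, are therefore bounded on $[-1,0]$. By \eqref{geo}, with $\kappa=\tau^{-2}$,
\[
\ang{(h^k)',A}=\sum_{i=1}^{s-k}\kappa^{i-1}\ang{h^{i+k},[h^i,A]},\qquad A\in V_k .
\]
Together with $\kappa'=0$, this is a polynomial system that depends only on $G$ and its metric. Lemma \ref{moment} with $\eta=0$ gives $\varphi$ such that $Y_t=\varphi(t/\tau)X_i$ has vanishing moments. Hence $\mathcal Q_x(X_i)\le C/\tau$. For a unit vertical vector $Z$, Lemma \ref{vertical}(i) gives $\mathcal Q_x(Z)\le C/L_2\le C/\tau$. Summing over an orthonormal basis finishes the proof.
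\end{proof}

\subsection{Optimality}

The filiform group $\mathbb F_k$ has a Lie algebra with basis $Y,Z_1,\dots,Z_k$, first layer spanned by $Y$ and $Z_1$, and only nonzero brackets $[Y,Z_j]=Z_{j+1}$, $j<k$. The Engel group is $\mathbb F_3$.

For odd $k$, a horizontal curve can decrease the last coordinate of $\mathbb F_k$ only by moving backwards along $Z_1$. On the Engel group this is the source of the failure of semiconcavity found in \cite{MM}; see also \cite{LNNR} for the Riemannian Engel group. We turn it into a lower bound for an excess function. We then use the principle of \cite{AG} that an upper bound for the Laplacian forces the excess to be small.

\begin{theorem}\label{sharpB}
Let $k\ge3$ be odd, and assume that there is a layer-preserving homomorphism of $G$ onto $\mathbb F_k$. There are $c,C_0>0$ with the following property. Let $\ve\in(0,1]$, $R\ge C_0\,\ve^{1/(2k-2)}$, and let $\mathcal D$ be $\Dh$ or $\Delta_\ve$. Then there is a smooth point $x$ of $r_\ve$ with
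\[
R/2<r_\ve(x)<2R,\qquad\mathcal Dr_\ve(x)\ge c\,(\ve R)^{-1/(2k-1)} .
\]
\end{theorem}

\begin{proof}
\emph{Reduction.} Give $\mathbb F_k$ the quotient metric, and let $r'_\ve$ be its distance. The homomorphism $\pi$ is a Riemannian submersion for each $g_\ve$, and it intertwines the operators $\mathcal D$. We have $r_\ve\ge r'_\ve\circ\pi$, with equality along the lifts of minimizing geodesics. So a smooth point $x'$ lifts to a smooth point $x$ at the same distance, and $\mathcal Dr_\ve(x)\ge\mathcal Dr_\ve'(x')$. We may thus assume $G=\mathbb F_k$. After a change of basis, $Y$ and $Z_1$ are orthonormal.

In the coordinates $\exp(\sum z_jZ_j)\exp(yY)$,
\[
Y=\partial_y,\qquad Z_j=\sum_{i\ge j}\frac{y^{i-j}}{(i-j)!}\,\partial_{z_i}.
\]
Put $\ell=(\ve R)^{1/(2k-1)}$. The ratio $R/\ell$ is large when $C_0$ is large. Moreover
\begin{equation}\label{small}
\ve\ell^{2-2j}\le1,\qquad2\le j\le k .
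\end{equation}
This is clear if $\ell\ge1$. If $\ell\le1$ it follows from $\ve\ell^{2-2k}=\ell/R$.

\emph{The excess.} The function $E=r_\ve-z_1$ is nonnegative and vanishes at $q=\exp(RZ_1)$. We claim that there is $\kappa>0$ such that
\begin{equation}\label{excess}
E\ge\kappa\ell\qquad\text{on }\{r_\ve\le2R,\ z_k\le-\ell^k\}.
\end{equation}
Take a unit speed minimizing geodesic to such a point, with velocity $uY+\sum v_jZ_j$. At its endpoint,
\[
E=\int(1-v_1)\,dt,\qquad z_k=\sum_{j=1}^k\int\frac{y^{k-j}}{(k-j)!}\,v_j\,dt .
\]
For $j\ge2$ we have $\int v_j^2\le C\ve\int(1-v_1^2)\le C\ve E$. Let $a=\max|y|$ and $J=\int y^{k-1}dt$. Since $k-1$ is even, $y(0)=0$ and $|\dot y|\le1$, we have $J\ge a^k/k$. The term $j=1$ of $z_k$ is at least $(J-a^{k-1}E)/(k-1)!$. For $j\ge2$ we use $y^{2(k-j)}\le1+a^{k-3}y^{k-1}$ and Cauchy--Schwarz. The sum of these terms is bounded in absolute value by
\[
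C\sqrt{\ve E(R+a^{k-3}J)}\le C\sqrt{\ve RE}+\frac{J}{2(k-1)!}+C\ve Ea^{k-3}.
\]
By Young's inequality,
\[
-z_k\le C\sqrt{\ve RE}+CEa^{k-1}+C\ve Ea^{k-3}-ca^k\le C\Big(\sqrt{\ve RE}+E^k+(\ve E)^{k/3}\Big).
\]
Recall that $\ve R=\ell^{2k-1}$ and $\ve\le\ell^2$. If $E\le\kappa\ell$ with $\kappa\le1$, the right-hand side is at most $C\sqrt\kappa\,\ell^k$. This proves \eqref{excess} for small $\kappa$.

\emph{The mean value argument.} Let $\delta_\ell$ be the dilation of $\mathbb F_k$. The map $\xi\mapsto q\,\delta_\ell\xi$ pulls $\ell^2\mathcal D$ back to
\[
Y^2+Z_1^2+\sum_{j\ge2}a_jZ_j^2,
\]
where $0\le a_j\le C$ by \eqref{small}. Let $\xi_t$ be the diffusion with this generator, started at the identity. Its coordinate $y_t$ is a Brownian motion of variance $2t$. Given $y$, the variable $z_k(\xi_1)$ is a centered Gaussian of variance at least $c\int_0^1y_t^{2k-2}dt$. Hence $\mathbb P(z_k(\xi_1)\le-1)\ge2c_1$, with $c_1>0$ independent of $\ve$ and $R$.

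The coordinates of $\xi_t$, $t\le1$, are martingales with uniformly bounded second moments. By Doob's inequality there is a fixed bounded open neighborhood $\Omega$ of the identity whose exit time $T$ satisfies $\mathbb P(T\le1)\le c_1$. The $g_\ve$-distance is at most the sub-Riemannian one. So $q\,\delta_\ell\overline\Omega\subset\{R/2<r_\ve<2R\}$ when $C_0$ is large.

Let $A\ge0$ be an upper bound for $\mathcal Dr_\ve$ at the smooth points of this annulus. Since $\mathcal Dz_1=0$, we have $\mathcal DE\le A$ there in the sense of distributions. Regularize $E$ by averaging its left translates, which commutes with $\mathcal D$. Dynkin's formula then gives, in the limit,
\[
\mathbb E\big[E(q\,\delta_\ell\xi_{1\wedge T})\big]\le E(q)+A\ell^2=A\ell^2 .
\]
By \eqref{excess} and $E\ge0$, the left-hand side is at least $c_1\kappa\ell$. Hence $A\ge c_1\kappa/\ell$.
\end{proof}

\begin{corollary}
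The exponent $1/5$ cannot be lowered in Theorem \ref{thmB} or in Corollary \ref{mcp}, even among compact bracket generating Riemannian foliations with closed minimal leaves. In Theorem \ref{thmC}, $\alpha_s$ cannot be replaced by a number larger than $1/(2k-1)$, where $k$ is the largest odd integer not exceeding $s$. In particular $\alpha_3$ is optimal.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a lattice in the Engel group. The foliation descends to the compact manifold $\Gamma\backslash\mathbb F_3$, and its leaves are closed. Since $g_\ve\ge g$, there is $R>0$, independent of $\ve$, such that the covering map is injective and preserves $r_\ve$ on $\{r_\ve<2R\}$. Apply Theorem \ref{sharpB} with $k=3$ and this $R$, and let $\ve\to0$. For the second statement take $G=\mathbb F_s$ and $\ve=1$, and let $R\to\infty$.
\end{proof}

\begin{remark}
With $k=3$, Theorem \ref{sharpB} shows that the term $(\ve\bar r)^{-1/5}$ of Theorem \ref{thmB} is attained at every scale between $C_0\ve^{1/4}$ and $1$. Below that range the term $1/\bar r$ dominates. This applies to every free Carnot group of rank at least two and step at least three. The exponent $1/5$ is therefore optimal for each rank $n\ge2$ and each step $s\ge3$.
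\end{remark}

\end{document}
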